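\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\Oq}{\mathcal O_q}
\newcommand{\Op}{\mathcal O'_q}
\newcommand{\Ob}{\overline{\mathcal O}_q}
\newcommand{\Aq}{\mathcal A_q}
\newcommand{\K}{\mathbb K}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}
\title{\bf The $q$-Onsager algebra and its alternating\\ elements at a root of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Terwilliger conjectured, and later proved, that the $q$-Onsager algebra $\Oq$ contains elements that satisfy the defining relations of its current algebra $\Aq$ and are given by a formula in the Baseilhac--Kolb root vectors. Zhu recently showed that these root vectors give a PBW basis in every linear order. Both results assume that $q$ is not a root of unity. We assume only that $q^4\neq1$. Let $N$ be the order of $q^2$. For $5\le N<\infty$ we obtain a PBW basis for $\Oq$ that consists of the root vectors and one new central element for each positive multiple of $N$. For every finite $N$ we show that the imaginary root vectors fail to commute, and that the conjectured elements do not exist in $\Oq$. We give a presentation and a PBW basis for the image $\Ob$ of $\Oq$ in $\Aq$. We show that the conjectured elements exist in $\Ob$ if and only if $N$ is odd or infinite, and for odd $N$ we give them by a finite product.
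\end{abstract}

\section{Introduction}

Our subject is the $q$-Onsager algebra $\Oq$ \cite{bas1,qSerre}. It has two generators $W_0,W_1$, which are subject to the $q$-Dolan/Grady relations of Definition \ref{def:O}. It plays a role in the theory of tridiagonal pairs, of boundary integrable systems, and of quantum symmetric pairs.
\medskip

\noindent Two families of elements are associated with $\Oq$. The first consists of the root vectors
\begin{align}\label{eq:roots}
\{B_{n\delta+\alpha_0}\}_{n=0}^\infty,\qquad
\{B_{n\delta+\alpha_1}\}_{n=0}^\infty,\qquad
\{B_{n\delta}\}_{n=1}^\infty
\end{align}
of Baseilhac and Kolb \cite{BK}, who showed that they give a PBW basis when $q$ is transcendental. The second comes from the current algebra $\Aq$ \cite{BK05,basnc}. By an {\it alternating family} we mean a collection of elements
\begin{align}\label{eq:alt}
\{W_{-k}\}_{k=0}^\infty,\qquad \{W_{k+1}\}_{k=0}^\infty,\qquad
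\{G_{k+1}\}_{k=0}^\infty,\qquad \{\tilde G_{k+1}\}_{k=0}^\infty
\end{align}
that satisfy the defining relations \eqref{A1}--\eqref{A11} of $\Aq$. A conjecture of Baseilhac and Belliard \cite{basBel} implies that the generators $W_0,W_1$ extend to an alternating family in $\Oq$. In \cite[Conjecture~6.2]{conj} Terwilliger proposed a formula for such a family in terms of \eqref{eq:roots}. The main theorem of \cite{conj} verifies the formula in the universal Askey--Wilson algebra.
\medskip

\noindent Much has been proved since then. In \cite{ACE} Terwilliger showed that $\Aq\cong\Oq\otimes\mathbb F[z_1,z_2,\ldots]$, where $\mathbb F$ is the ground field, and in \cite{OqACE} he proved \cite[Conjecture~6.2]{conj}. Lu and Wang \cite{LuWang} gave a Drinfeld type presentation of $\Oq$. Zhu \cite{Zhu} showed that \eqref{eq:roots} gives a PBW basis in any linear order without the transcendence hypothesis. Baseilhac and Gainutdinov \cite{BG} extended the correspondence between \eqref{eq:roots} and \eqref{eq:alt} to obtain an FRT presentation. All of these results assume that $q$ is not a root of unity. At a root of unity, some $\Oq$-modules are studied in \cite{BGV}, and specializations of integral forms of $\imath$quantum groups are studied in \cite{SZ}. We know of no earlier description of $\Oq$ itself in this case.
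\medskip

\noindent We remove the assumption on $q$, and find that the answers change. Let $\mathbb F$ be any field and let $0\ne q\in\mathbb F$ satisfy $q^4\ne1$, a condition that is needed in order to define \eqref{eq:roots}. Let $N\in\{3,4,\ldots,\infty\}$ be the multiplicative order of $q^2$. We prove the following.
\begin{itemize}
\item Assume $N\ne3,4$. For each $n\geq1$ such that $q^{2n}=1$ there is a central element $\gamma_n\in\Oq$, and these elements together with \eqref{eq:roots} give a PBW basis for $\Oq$ in any linear order (Theorem \ref{thm:pbw}). The case $N=\infty$ is the theorem of Zhu.
\item The generators $W_0,W_1$ extend to an alternating family in $\Oq$ if and only if $N=\infty$ (Theorem \ref{thm:fail}). For finite $N$ we have $[B_\delta,B_{(N-1)\delta}]\ne0$.
\item For every $N$, the image of $\Oq$ in $\Aq$ is an explicitly presented algebra $\Ob$, for which \eqref{eq:roots} gives a PBW basis (Corollaries \ref{cor:bar}, \ref{cor:image}).
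\item The generators $W_0,W_1$ extend to an alternating family in $\Ob$ if and only if $N$ is odd or infinite (Theorem \ref{thm:main}). The formula of \cite{conj} gives such a family whenever its $q$-square root is defined, and for odd $N$ a finite product gives one in every characteristic (Proposition \ref{prop:exist}).
\end{itemize}
The last three statements include $N=3,4$. For these two values we prove the first statement for a quotient $\Op$ of $\Oq$, and we do not obtain a basis for $\Oq$.
\medskip

\noindent The new central elements have a simple origin. In the relations of Lu and Wang, a symmetric function of two variables is evaluated at the point $(t^{-1},t)$. We show that in general the point must be replaced by $(t^{-1},\gamma(t))$, where $\gamma(t)=t+\cdots$ has central coefficients, and that the only constraint is $\gamma(q^2t)=q^2\gamma(t)$. This constraint forces $\gamma(t)=t$ exactly when $q$ is not a root of unity.
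\medskip

\noindent Several of our tools are borrowed. The use of a shift automorphism together with the commutator with $B_\delta$ goes back to \cite{damiani,BK}. Encoding products by Laurent polynomials is a standard device in the theory of shuffle algebras; see \cite{Enr}. Lemma \ref{lem:diamond} adapts the proof of Bergman's diamond lemma \cite{Berg}. The only result about $\Oq$ that we use without proof is Lemma \ref{lem:known}.
\medskip

\noindent Here is an outline. Sections 2--4 set up the notation and the algebras. In Section 5 we construct the central elements. In Section 6 we build a module that detects them, and in Section 7 we obtain the PBW basis. Section 8 describes all alternating families in an arbitrary algebra. Section 9 returns to the conjecture, and Section 10 has some closing remarks.

\section{Preliminaries}

Write $\mathbb N=\{0,1,2,\ldots\}$. It will be useful to work over a commutative ring $\K$. We fix $q\in\K$ such that $q$ and $q^2-q^{-2}$ are invertible, and abbreviate
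\begin{align*}
\lambda=q-q^{-1},\qquad \nu=q^2-q^{-2},\qquad [n]_q=\lambda^{-1}(q^n-q^{-n}).
\end{align*}
Thus $\lambda$, $[2]_q$ and $\nu=\lambda[2]_q$ are invertible. When $\K$ is a field we call it $\mathbb F$, and $N$ denotes the order of $q^2$. Algebras are associative $\K$-algebras with $1$. We write $[a,b]=ab-ba$ and $[a,b]_q=qab-q^{-1}ba$. A linearly ordered subset of an algebra {\it gives a PBW basis} if the weakly increasing products of its elements, including the empty product, form a $\K$-basis.
\medskip

\noindent A generating function $a(t)=\sum_{n\in\mathbb N}a_nt^n$ is {\it normalized} if $a_0=1$, and {\it commutative} if the $a_n$ commute with each other. If $a_0$ is an invertible scalar, put $a(t)^\vee=a_0^{-1}a(t)$. Linear maps are applied to series one coefficient at a time. For a Laurent series $a$ in $t$, let $\langle a\rangle$ denote the coefficient of $t^1$.
\medskip

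\noindent Let $x,y,w$ be commuting indeterminates, and put $e_1=x+y$, $e_2=xy$. Then $S=\K[e_1,e_2^{\pm1}]$ is the algebra of symmetric Laurent polynomials in $x,y$.

\begin{definition}\label{def:maps}\rm
Let $\{X_k\}_{k\in\mathbb Z}$ be elements of an algebra. Define linear maps $X,\mu,\Lambda,L,R$ by
\begin{gather*}
X(w^k)=X_k,\qquad \mu(x^iy^j)=X_iX_j,\qquad \Lambda(f)=\mu\bigl((qy-q^{-1}x)f\bigr),\\
L(fw^k)=\Lambda(f)X_k,\qquad R(fw^k)=X_k\Lambda(f)
\end{gather*}
for $i,j,k\in\mathbb Z$ and $f\in S$. Put $H_k=\Lambda(e_2^k)=[X_k,X_{k+1}]_q$.
\end{definition}

\noindent For integers $i>j$ define $f_{ij}=x^jy^j$ if $i=j+1$, and $f_{ij}=x^{i-1}y^j+x^jy^{i-1}$ otherwise. The $f_{ij}$ form a basis for $S$, and
\begin{align}\label{eq:fij}
-q\Lambda(f_{ij})=X_iX_j-q^2X_jX_i+
\begin{cases}0,& i=j+1;\\ X_{j+1}X_{i-1}-q^2X_{i-1}X_{j+1},& i>j+1.\end{cases}
\end{align}
In the second case $(i-1)^2+(j+1)^2<i^2+j^2$.

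\begin{lemma}\label{lem:cubic}
Define $A^\pm=q^{\pm2}w^2-e_1w+q^{\mp2}e_2$. If a Laurent polynomial $F$ is symmetric in $x,y,w$, then $L(A^+F)=R(A^-F)$.
\end{lemma}
\begin{proof}
We have $A^+=(qw-q^{-1}x)(qw-q^{-1}y)$ and $A^-=(qx-q^{-1}w)(qy-q^{-1}w)$. So each side is the image of
\begin{align}\label{eq:DeltaF}
(qx_2-q^{-1}x_1)(qx_3-q^{-1}x_1)(qx_3-q^{-1}x_2)F(x_1,x_2,x_3)
\end{align}
under the linear map $x_1^ix_2^jx_3^k\mapsto X_iX_jX_k$.
\end{proof}

\section{The algebra $\Oq$ and two quotients}

\begin{definition}\label{def:O}\rm (See \cite{bas1,qSerre}.)
The {\it $q$-Onsager algebra} $\Oq$ has generators $W_0,W_1$ and the {\it $q$-Dolan/Grady relations}
\begin{align}
[W_0,[W_0,[W_0,W_1]_q]_{q^{-1}}]&=\nu^2[W_1,W_0],\label{eq:DG1}\\
[W_1,[W_1,[W_1,W_0]_q]_{q^{-1}}]&=\nu^2[W_0,W_1].\label{eq:DG2}
\end{align}
\end{definition}

\noindent For the moment let $W_0,W_1$ be any two elements of any algebra. Put $H=[W_0,W_1]_q$ and let $D$ be the derivation $a\mapsto(\lambda\nu)^{-1}[H,a]$. Define $\{X_k\}_{k\in\mathbb Z}$ by
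\begin{align*}
X_{-1}=W_0,\qquad X_0=W_1,\qquad DX_k=X_{k+1}-X_{k-1}\quad(k\in\mathbb Z).
\end{align*}
In the notation of Definition \ref{def:maps} we have $H=H_{-1}$ and
\begin{align}\label{eq:D}
DX(f)=X\bigl((w-w^{-1})f\bigr),\qquad D\Lambda(f)=\Lambda\bigl(e_1(1-e_2^{-1})f\bigr).
\end{align}
The root vectors of \cite{BK}, normalized as in \cite[Section~3]{conj}, are $B_{n\delta+\alpha_0}=X_{-n-1}$, $B_{n\delta+\alpha_1}=X_n$, and
\begin{align*}
B_{n\delta}=q^{-2}X_{n-1}X_{-1}-X_{-1}X_{n-1}+(q^{-2}-1)\sum_{i=0}^{n-2}X_iX_{n-2-i}.
\end{align*}
Equivalently,
\begin{align}\label{eq:Bn}
B_{n\delta}=-q^{-1}\Lambda(\psi_n),\qquad \psi_n=\frac{x^n-y^n}{xy(x-y)}\qquad(n\ge1).
\end{align}
Put $B(t)=q^{-2}-1+\sum_{n\ge1}B_{n\delta}t^n$.
\medskip

\noindent Using $X_{-2}=W_1-DW_0$ we find that $\lambda\nu(H-H_{-2})$ is the left side of \eqref{eq:DG1} minus the right side. Using $X_1=W_0+DW_1$ we find the same for $\lambda\nu(H_0-H)$ and \eqref{eq:DG2}. So the $q$-Dolan/Grady relations say that $H_{-2}=H_{-1}=H_0$.

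\begin{definition}\label{def:quot}\rm
Let $\Op$ be the quotient of $\Oq$ by the relations $H_k=H$ $(k\in\mathbb Z)$. Let $\Ob$ be the quotient of $\Oq$ by the relations
\begin{align}\label{eq:bar}
\Lambda\bigl((e_2-1)f\bigr)=0\qquad(f\in S).
\end{align}
\end{definition}

\noindent Note that $\Ob$ is a quotient of $\Op$. The algebra $\Op$ is presented by the generators $\{X_k\}_{k\in\mathbb Z}$ and the relations
\begin{align}\label{eq:pres}
H_j=H_k,\qquad [H_j,X_k]=\lambda\nu(X_{k+1}-X_{k-1})\qquad(j,k\in\mathbb Z).
\end{align}
Therefore $\Op$ has an automorphism $T$ that sends $X_k\mapsto X_{k+1}$ for all $k$. It fixes $H$, commutes with $D$, and satisfies $T\Lambda(f)=\Lambda(e_2f)$.

\begin{proposition}\label{prop:same}
If $[3]_q$ and $q^2+q^{-2}$ are invertible, then $\Oq=\Op$. Over a field, this hypothesis says that $N\ne3,4$.
\end{proposition}
\begin{proof}
We work in $\Oq$. Put $K_k=\Lambda(e_1e_2^k)$. By \eqref{eq:D} we have $DH_k=K_k-K_{k-1}$, so $K_{-3},K_{-2},K_{-1},K_0$ have a common value $K$. Abbreviate $\epsilon(w)=w-w^{-1}$ and $\zeta(w)=(q^2w+q^{-2}w^{-1})\epsilon(w)$. Lemma \ref{lem:cubic} with $F=(e_2w)^k$ reads
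\begin{align*}
[K_k,X_{k+1}]=[H_k,X_{k+2}]_{q^2}-[X_k,H_{k+1}]_{q^2}.
\end{align*}
Taking $k=-2,-1$ we obtain, for $f=w^{-1}$ and $f=1$,
\begin{align}\label{eq:KX}
[K,X(f)]=\lambda\nu X(\zeta f)+\nu X(\epsilon f)H.
\end{align}
Suppose that \eqref{eq:KX} holds for $w^k$ and $w^{k+1}$. The Leibniz rule gives $[K,H_k]=\lambda\nu\Lambda(\Xi e_2^k)+\nu(DH_k)H$, where
\begin{align*}
\Xi&=\zeta(x)+\zeta(y)+\nu\epsilon(x)\epsilon(y)\\
&=e_1^2(1-e_2^{-1})(q^2+q^{-2}e_2^{-1})-(q^2+q^{-2})(e_2-e_2^{-1}).
\end{align*}
In other words,
\begin{align}\label{eq:KH}
[K,H_k]=\lambda\nu\bigl(q^2DK_k+q^{-2}DK_{k-1}-(q^2+q^{-2})(H_{k+1}-H_{k-1})\bigr)+\nu(DH_k)H.
\end{align}
For $k=-1$ this says that $-DK=(q^2+q^{-2})DK$. So $[3]_qDK=0$, and $DK=0$. Applying $D$ to \eqref{eq:KX}, we see that the set of $f$ for which it holds is closed under multiplication by $\epsilon$. Hence \eqref{eq:KX} holds for all $f$, and \eqref{eq:KH} holds for all $k$.

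Now suppose that $H_k=H$ for all $k$ in an interval $I\supseteq\{-2,-1,0\}$. For $k\in I$ we have $K_k=K_{k-1}=K$, so \eqref{eq:KH} gives $H_{k+1}=H_{k-1}$. Thus $I$ can be extended at both ends, and the proof is complete by induction.
\end{proof}

\section{Some generating functions}

In this section $C$ is a commutative algebra, and $\gamma(t)=t\bigl(1+\sum_{n\ge1}\gamma_nt^n\bigr)$ has coefficients in $C$. We call $\gamma$ {\it equivariant} if $\gamma(q^2t)=q^2\gamma(t)$, that is, if $(q^{2n}-1)\gamma_n=0$ for all $n$.

\begin{definition}\label{def:M}\rm
Define $M_s\in C[w^{\pm1}][[s]]$ and $\phi\in C((t))[[s]]$ by
\begin{align*}
M_s(w)=\frac{(1-q^{-2}sw)(1-q^2\gamma(s)w^{-1})}{(1-q^2sw)(1-q^{-2}\gamma(s)w^{-1})},
\qquad \phi(s,t)=M_s(t^{-1})M_s(\gamma(t)).
\end{align*}
\end{definition}

\noindent Observe that $M_s=1+\nu(w-w^{-1})s+\cdots$, and that
\begin{align}\label{eq:MA}
M_sA^+=A^-\qquad\mbox{at }(x,y)=(s^{-1},\gamma(s)).
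\end{align}
Explicitly,
\begin{align}\label{eq:phi}
\phi(s,t)=\frac{\gamma(t)-q^2\gamma(s)}{t-q^2s}\;
\frac{t-q^{-2}s}{\gamma(t)-q^{-2}\gamma(s)}\;
\frac{1-q^2t\gamma(s)}{1-q^{-2}t\gamma(s)}\;
\frac{1-q^{-2}s\gamma(t)}{1-q^2s\gamma(t)}.
\end{align}
Every monomial $s^at^b$ in $\phi$ has total degree $a+b\ge0$, although $b$ may be negative. If $\gamma(t)=t$ then $\phi=1$.

\begin{lemma}\label{lem:sigma}
If $\gamma$ is equivariant, then $\phi(s,t)=\sigma(s,t)/\sigma(t,s)$ for some $\sigma\in1+stC[[s,t]]$.
\end{lemma}
\begin{proof}
Define
\begin{align*}
\sigma(s,t)=\frac{\gamma(t)-\gamma(q^2s)}{t-q^2s}\;\frac{st}{\gamma(s)\gamma(t)}\;\frac{1-q^2t\gamma(s)}{1-q^{-2}t\gamma(s)}.
\end{align*}
Each factor lies in $C[[s,t]]$, and $\sigma(0,t)=\sigma(s,0)=1$. Compare with \eqref{eq:phi}.
\end{proof}

\section{Some central elements in $\Op$}

In this section we work in $\Op$. Let $C$ be its center, and extend the maps $X,\Lambda$ by $C$-linearity. We use Laurent series in $u^{-1}$, and write $\Res$ for the coefficient of $u^{-1}$.

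\begin{definition}\rm
Define
\begin{align*}
\Theta=\sum_{n\in\mathbb N}\Theta_nu^{-n}=1+\lambda^{-1}\sum_{n\ge1}\Lambda(e_1^{n-1})u^{-n},
\qquad \eta=\sum_{n\in\mathbb N}\eta_nu^{-n}=(T\Theta)\Theta^{-1}.
\end{align*}
\end{definition}

\noindent The element $\Theta_1=\lambda^{-1}H$ is fixed by $T$. By this and \eqref{eq:D},
\begin{align}\label{eq:DTheta}
D\Theta=u(\Theta-T^{-1}\Theta).
\end{align}
Since $D\Theta_1=0$, the element $\Theta_2$ is also fixed by $T$. Therefore $\eta_0=1$ and $\eta_1=\eta_2=0$.

\begin{proposition}\label{prop:eta}
The coefficients of $\eta$ are central. For $m\in\mathbb N$, $k\in\mathbb Z$ and $f\in C[w^{\pm1}]$,
\begin{gather}
\Lambda(e_1^me_2^k)=\lambda\Res\bigl(u^m\eta^k\Theta\bigr),\label{eq:U1}\\
\Theta\,X\bigl((q^2w^2-uw+q^{-2}\eta)f\bigr)=X\bigl((q^{-2}w^2-uw+q^2\eta)f\bigr)\,\Theta.\label{eq:U2}
\end{gather}
\end{proposition}
\begin{proof}
Let $n\ge3$ and assume that $\eta_m$ is central for $m<n$. Put $\bar\eta=\sum_{m<n}\eta_mu^{-m}$. We show that $\eta_n$ is central.

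Applying $T$ to \eqref{eq:DTheta} gives $D(\eta\Theta)=u(\eta\Theta-\Theta)$. Expand the left side using \eqref{eq:DTheta}, and use $\Theta=(T^{-1}\eta)(T^{-1}\Theta)$, to get
\begin{align*}
(D\eta)\Theta=u(\eta-T^{-1}\eta)\,T^{-1}\Theta.
\end{align*}
We have $D\eta\equiv0$ modulo $u^{-n}$, so $T\eta\equiv\eta$ modulo $u^{-n-1}$. Consequently $T^k\Theta\equiv\eta^k\Theta\equiv\bar\eta^k\Theta+k\eta_nu^{-n}$ modulo $u^{-n-1}$, for all $k\in\mathbb Z$. This means that
\begin{align}\label{eq:trunc}
\lambda^{-1}\Lambda(e_1^me_2^k)=\Res\bigl(u^m\bar\eta^k\Theta\bigr)+\delta_{m,n-1}\,k\eta_n\qquad(0\le m\le n-1).
\end{align}

Let $E(f)$ be the left side of \eqref{eq:U2} minus the right side, with $\bar\eta$ in place of $\eta$. In $E(f)$ the coefficient of $u$ is zero, and the constant term is $\nu X((w^2-1)f)-[\Theta_1,X(wf)]=0$. So $E(f)=\sum_{m\ge1}E_m(f)u^{-m}$ for some $C$-linear maps $E_m$. For $0\le j<m\le n-1$ and $k\in\mathbb Z$, consider
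\begin{align*}
F=(e_1+w)^{m-1-j}(e_2+e_1w)^j(e_2w)^{k-j}.
\end{align*}
It is symmetric in $x,y,w$. As a polynomial in $e_1$ it has leading term $e_1^{m-1}e_2^{k-j}w^k$, so each of $A^\pm F$ has leading term $-e_1^me_2^{k-j}w^{k+1}$. Evaluate the identity of Lemma \ref{lem:cubic} using \eqref{eq:trunc}. The result is
\begin{align}\label{eq:Em}
E_m(w^k)+\sum_{i=1}^{m-1}E_i(F_i)=\delta_{m,n-1}(k-j)[\eta_n,X_{k+1}],
\end{align}
where $F_i\in C[w^{\pm1}]$ is the coefficient of $u^{i-1}$ in $F$ after the substitution $(e_1,e_2)=(u,\bar\eta)$. By \eqref{eq:Em} and induction on $m$, we have $E_m=0$ for $m\le n-2$. For $m=n-1$ both $j=0$ and $j=1$ are allowed, since $n\geq3$. Therefore
\begin{align*}
k[\eta_n,X_{k+1}]=E_{n-1}(w^k)=(k-1)[\eta_n,X_{k+1}].
\end{align*}
So $\eta_n$ commutes with every $X_{k+1}$, and is central.

By induction the above conclusions hold for all $n$. Letting $n$ grow in \eqref{eq:trunc} and in the equation $E_m=0$, we obtain \eqref{eq:U1} and \eqref{eq:U2}.
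\end{proof}

\noindent Next we change variables. The equation $\gamma(t)=t\,\eta\bigl(t^{-1}+\gamma(t)\bigr)$ can be solved recursively, and has a unique solution of the form
\begin{align*}
\gamma(t)=t\Bigl(1+\sum_{n\ge1}\gamma_nt^n\Bigr),\qquad\gamma_n\in C.
\end{align*}
We have $\gamma_1=\gamma_2=0$. Let $M_s$, $\phi$ be attached to this $\gamma$ as in Definition \ref{def:M}. Define the normalized generating function
\begin{align*}
\Phi(t)=\sum_{n\in\mathbb N}\Phi_nt^n=\bigl(1-t^2\gamma'(t)\bigr)\,\Theta\bigl(t^{-1}+\gamma(t)\bigr).
\end{align*}

\begin{lemma}\label{lem:R12}
In $\Op$ we have
\begin{align}
\Lambda(f)&=\lambda\bigl\langle f(t^{-1},\gamma(t))\,\Phi(t)\bigr\rangle&&(f=f(x,y)\in S),\label{eq:R1}\\
\Phi(s)X(f)&=X(M_sf)\,\Phi(s)&&(f\in\K[w^{\pm1}]).\label{eq:R2}
\end{align}
\end{lemma}
\begin{proof}
Put $u=t^{-1}+\gamma(t)$. At $(x,y)=(t^{-1},\gamma(t))$ we have $e_1=u$ and $e_2=\eta(u)$. So \eqref{eq:R2} follows from \eqref{eq:MA}, \eqref{eq:U2}. Equation \eqref{eq:R1} follows from \eqref{eq:U1} and the change of variables formula
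\begin{align*}
\bigl\langle u^k(1-t^2\gamma'(t))\bigr\rangle=-\bigl\langle t^2u^k\,du/dt\bigr\rangle=\delta_{k,-1}\qquad(k\in\mathbb Z).
\end{align*}
This formula is an identity of integer polynomials in the $\gamma_n$, so it may be checked over $\mathbb Q$. There it holds because a derivative has no $t^{-1}$ term, and $u^{-1}du/dt=-t^{-1}+\cdots$.
\end{proof}

\noindent For $\gamma(t)=t$, the relations \eqref{eq:R1}, \eqref{eq:R2} are those of \cite[Propositions~2.6,~2.8]{LuWang}.

\begin{proposition}\label{prop:equiv}
The series $\gamma$ is equivariant, and
\begin{align}\label{eq:R3}
\Phi(s)\Phi(t)=\phi(s,t)\,\Phi(t)\Phi(s).
\end{align}
\end{proposition}
\begin{proof}
Let $Q=\sum Q_{a,b}s^at^b$ be the left side of \eqref{eq:R3} minus the right side. By \eqref{eq:R2},
\begin{align}\label{eq:PhiLambda}
\Phi(s)\Lambda(f)=\Lambda\bigl(M_s(x)M_s(y)f\bigr)\Phi(s)\qquad(f\in S).
\end{align}
Evaluating both sides by \eqref{eq:R1} gives $\langle f(t^{-1},\gamma(t))Q\rangle=0$. Taking $f=e_1^{b-1}$ we find:
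\begin{align}\label{eq:tri}
\mbox{for $b\ge1$, $Q_{a,b}$ is a $C$-linear combination of the $Q_{a,b'}$ with $b'<b$.}
\end{align}

Let $n\ge3$ and assume that $(q^{2m}-1)\gamma_m=0$ for $m<n$. Define $\bar\phi$, $\bar Q$ in the same way as $\phi$, $Q$, but using the equivariant series $t(1+\sum_{m<n}\gamma_mt^m)$ in place of $\gamma$, and keeping $\Phi$ unchanged. By Lemma \ref{lem:sigma},
\begin{align}\label{eq:Qbar}
\bar Q\in st\,\Op[[s,t]],\qquad\bar Q(s,t)=-\bar\phi(s,t)\bar Q(t,s).
\end{align}
By \eqref{eq:phi}, up to terms of total degree greater than $n$,
\begin{align*}
\bar Q-Q\equiv\phi-\bar\phi\equiv\gamma_n\biggl(\frac{t^{n+1}-q^2s^{n+1}}{t-q^2s}-\frac{t^{n+1}-q^{-2}s^{n+1}}{t-q^{-2}s}\biggr).
\end{align*}
In particular $Q_{a,b}=0$ if $b\le0$ and $a+b<n$. By \eqref{eq:tri} and induction on $b$, we get $Q_{a,b}=0$ if $b\ge1$ and $a+b\le n$. So $\bar Q$ has no terms of total degree less than $n$, and
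\begin{align*}
\bar Q_{a,b}=(q^{2a}-q^{-2a})\gamma_n\qquad(a,b\ge1,\quad a+b=n).
\end{align*}
For these $a,b$ we have $\bar Q_{a,b}+\bar Q_{b,a}=0$ by \eqref{eq:Qbar}. That is,
\begin{align*}
(q^{a-b}+q^{b-a})(q^n-q^{-n})\gamma_n=0.
\end{align*}
For odd $n$ take $a-b=1$. For even $n$ add the equations for $a-b=0$ and $a-b=2$. The first factor becomes $[2]_q$ or $[2]_q^2$, so $(q^{2n}-1)\gamma_n=0$. By induction $\gamma$ is equivariant. Now $Q\in st\,\Op[[s,t]]$ by Lemma \ref{lem:sigma}, so $Q=0$ by \eqref{eq:tri}.
\end{proof}

\section{A module for $\Op$}

Our next goal is to show that equivariance is the only constraint on $\gamma$.

\begin{definition}\label{def:Z}\rm
Let $Z$ be the commutative algebra with generators $\{c_n\}_{n\ge1}$ and relations $(q^{2n}-1)c_n=0$. By Proposition \ref{prop:equiv} we may regard $\Op$ as a $Z$-algebra via $c_n\mapsto\gamma_n$.
\end{definition}

\noindent Note that $c_1=c_2=0$. In this section $M_s,\phi,\sigma$ are attached to the equivariant series $c(t)=t(1+\sum_nc_nt^n)$ over $Z$, and all maps are $Z$-linear.
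\medskip

\noindent Let $P=Z[h_1,h_2,\ldots]$ be a polynomial algebra, and put $h(t)=1+\sum_nh_nt^n$. Let $V$ be the free associative $P$-algebra on letters $\{\mathsf x_k\}_{k\in\mathbb Z}$. Thus $V=\bigoplus_{\mathsf w}\mathsf wP$, where $\mathsf w$ ranges over the words in these letters. Let $X_k\in{\rm End}_Z(V)$ be left multiplication by $\mathsf x_k$, and apply Definition \ref{def:maps} to these operators. Let $\vartheta_s:V\to V[[s]]$ be the $Z$-algebra homomorphism that sends
\begin{align*}
h(t)\mapsto\sigma(s,t)h(t),\qquad \mathsf x_k\mapsto X(M_sw^k)1.
\end{align*}
Checking on generators, we see that $\vartheta_s\vartheta_t=\vartheta_t\vartheta_s$. Define operators $\Psi_n$ on $V$ by
\begin{align*}
\Psi(s)=\sum_{n\in\mathbb N}\Psi_ns^n=h(s)\vartheta_s.
\end{align*}
They preserve word length, and $\Psi_0=1$. We have $\Psi(s)\Psi(t)=\sigma(s,t)h(s)h(t)\vartheta_s\vartheta_t$. Therefore
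\begin{align}\label{eq:Psi}
\Psi(s)X(f)=X(M_sf)\Psi(s),\qquad\Psi(s)\Psi(t)=\phi(s,t)\Psi(t)\Psi(s).
\end{align}
For $f\in S$ define
\begin{align*}
\kappa(f)=\lambda\bigl\langle f(t^{-1},c(t))\Psi(t)\bigr\rangle,\qquad r(f)=\Lambda(f)-\kappa(f).
\end{align*}
Each $\kappa(f)$ is a finite $Z$-linear combination of the $\Psi_n$.

\begin{lemma}\label{lem:r}
The following hold.
\begin{enumerate}
\item[\rm(i)] $\Psi(s)r(f)=r\bigl(M_s(x)M_s(y)f\bigr)\Psi(s)$ for $f\in S$.
\item[\rm(ii)] Lemma \ref{lem:cubic} remains true if $\Lambda$ is replaced by $r$ in the definition of $L,R$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The assertion holds for $\Lambda$ by the first equation in \eqref{eq:Psi}, and for $\kappa$ by the second.\\
(ii) It suffices to treat $\kappa$. By \eqref{eq:MA} and \eqref{eq:Psi}, at $(x,y)=(t^{-1},c(t))$ we have $\Psi(t)X(A^+F)=X(A^-F)\Psi(t)$. Take the coefficient of $t$.
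\end{proof}

\noindent Let $J$ be the sum of the $Z$-modules $\mathsf a\,r(f)V$, over all words $\mathsf a$ and all $f\in S$. It is invariant under the $X_k$, and under the $\Psi_n$ by \eqref{eq:Psi} and Lemma \ref{lem:r}(i). Call a word {\it increasing} if its subscripts weakly increase.

\begin{lemma}\label{lem:diamond}
The module $J$ has zero intersection with $\bigoplus\mathsf wP$, where the sum is over the increasing words $\mathsf w$.
\end{lemma}
\begin{proof}
Compare words first by length, then by the sum of the squares of the subscripts, and then lexicographically. This is a well-ordering compatible with concatenation. For $i>j$ put $r_{ij}=-q\,r(f_{ij})$. By \eqref{eq:fij}, the operator $X_iX_j-r_{ij}$ is a linear combination of some $\Psi_n$ and some $X_aX_b$ with $\mathsf x_a\mathsf x_b<\mathsf x_i\mathsf x_j$.

Each factorization $\mathsf w=\mathsf a\mathsf x_i\mathsf x_j\mathsf b$ with $i>j$ gives a map $P\to V$, $p\mapsto\mathsf a\,r_{ij}(\mathsf bp)$, which we call a {\it reduction} of $\mathsf w$. It sends $p$ to $\mathsf wp$ plus an element of $\sum_{\mathsf w'<\mathsf w}\mathsf w'P$. The module $J$ is the sum of the images of all reductions. Let $J_{<\mathsf w}$ be the sum of the images of the reductions of the words less than $\mathsf w$. We claim that any two reductions of $\mathsf w$ agree modulo $J_{<\mathsf w}$.

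First suppose that $\mathsf w=\mathsf a\mathsf x_i\mathsf x_j\mathsf b\mathsf x_k\mathsf x_l\mathsf c$ with $i>j$ and $k>l$. The difference of the two reductions sends $p$ to
\begin{align*}
\mathsf a\,r_{ij}\,\mathsf b\,(X_kX_l-r_{kl})\,\mathsf cp-\mathsf a\,(X_iX_j-r_{ij})\,\mathsf b\,r_{kl}\,\mathsf cp.
\end{align*}
The first term lies in $J_{<\mathsf w}$. So does the second, as we see after moving each $\Psi_n$ to the right by means of \eqref{eq:Psi} and Lemma \ref{lem:r}(i); the terms produced in this way come from reductions of shorter words.

Next suppose that $\mathsf w=\mathsf a\mathsf x_i\mathsf x_j\mathsf x_k\mathsf b$ with $i>j>k$. Let $F$ be the sum of the distinct monomials obtained from $x_1^{i-2}x_2^{j-1}x_3^k$ by permuting the variables. Order the monomials $x_1^ax_2^bx_3^c$ like the words $\mathsf x_a\mathsf x_b\mathsf x_c$. The exponents that occur in the product of the three linear factors in \eqref{eq:DeltaF} are $(1,1,1)$ and the permutations of $(2,1,0)$. By the rearrangement inequality, the largest monomial in \eqref{eq:DeltaF} is $x_1^ix_2^jx_3^k$, and its coefficient is $-q^{-3}$. The polynomials $(x_1-q^2x_2)f_{ab}(x_1,x_2)x_3^c$ have distinct leading terms $x_1^ax_2^bx_3^c$, and so do the polynomials $x_1^a(x_2-q^2x_3)f_{bc}(x_2,x_3)$. Expanding \eqref{eq:DeltaF} in each of these two families, we see from Lemma \ref{lem:r}(ii) that $r_{ij}X_k-X_ir_{jk}$ is a linear combination of operators $r_{ab}X_c$ and $X_ar_{bc}$ with $\mathsf x_a\mathsf x_b\mathsf x_c<\mathsf x_i\mathsf x_j\mathsf x_k$. This proves the claim.

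Choose one reduction for each word that is not increasing. By the claim and induction on the well-ordering, $J$ is the sum of the images of the chosen reductions. Hence the largest word that occurs in a nonzero element of $J$ is not increasing.
\end{proof}

\begin{proposition}\label{prop:indep}
In $\Op$ the following elements are linearly independent over $Z$:
\begin{align}\label{eq:standard}
X_{k_1}\cdots X_{k_a}\Phi_{n_1}\cdots\Phi_{n_b}\qquad
(a,b\in\mathbb N,\quad k_1\le\cdots\le k_a,\quad1\le n_1\le\cdots\le n_b).
\end{align}
\end{proposition}
\begin{proof}
On $V/J$ we have $\Lambda=\kappa$. Since $c_1=0$, this gives $H_k=\lambda\Psi_1$ for all $k$. By \eqref{eq:Psi}, $[\Psi_1,X_k]=\nu(X_{k+1}-X_{k-1})$. So the relations \eqref{eq:pres} hold, and $V/J$ is an $\Op$-module.

Equation \eqref{eq:R1} with $f=e_1^{n-1}$ (resp.\ $f=(e_2-1)e_1^{n-1}$) expresses $\Phi_n$ (resp.\ $\gamma_n$) as $\lambda^{-1}\Lambda(f)$ plus a polynomial in the $\Phi_m,\gamma_m$ with $m<n$. On $V/J$ the operators $\Psi_n,c_n$ obey the same recursion. Therefore $\Phi_n$ acts as $\Psi_n$ and $\gamma_n$ acts as $c_n$.

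We have $\Psi(s_1)\cdots\Psi(s_b)1=\prod_{i<j}\sigma(s_i,s_j)\prod_ih(s_i)$. So \eqref{eq:standard} sends $1+J$ to the coset of $\mathsf x_{k_1}\cdots\mathsf x_{k_a}(h_{n_1}\cdots h_{n_b}+p)$, where $p\in P$ has degree less than $n_1+\cdots+n_b$ for the grading $\deg h_n=n$. These cosets are linearly independent over $Z$ by Lemma \ref{lem:diamond}.
\end{proof}

\section{A PBW basis for $\Oq$}

We now obtain our first main result. The passage from one linear order to all of them is similar in spirit to that in \cite{Zhu}.

\begin{theorem}\label{thm:pbw}
Fix any linear order on the root vectors \eqref{eq:roots}. Then their weakly increasing products form a basis for the $Z$-module $\Op$. Over a field, the elements
\begin{align*}
\{B_{n\delta+\alpha_0}\}_{n=0}^\infty,\qquad\{B_{n\delta+\alpha_1}\}_{n=0}^\infty,\qquad\{B_{n\delta}\}_{n=1}^\infty,\qquad\{\gamma_n\mid n\ge1,\ q^{2n}=1\}
\end{align*}
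give a PBW basis for $\Op$ in any linear order. If $N\ne3,4$, then they give a PBW basis for $\Oq$.
\end{theorem}
\begin{proof}
Order $\mathbb N^3$ lexicographically. Give $X_k$ the weight $(1,0,k^2)$ and $\Phi_n$ the weight $(0,n,0)$, and give a formal product the sum of the weights of its factors. Let $U_d$ (resp.\ $U_{<d}$) be the $Z$-span of the products of weight at most $d$ (resp.\ less than $d$). In a product of weight $d$, exchanging two adjacent factors multiplies the product by a power of $q$, modulo $U_{<d}$. For two factors $X$ this follows from \eqref{eq:fij}, \eqref{eq:R1}. For a mixed pair it follows from \eqref{eq:R2}. For two factors $\Phi$ it follows from \eqref{eq:R3} and Lemma \ref{lem:sigma}.

By induction on $d$, the module $U_d$ is spanned by the elements \eqref{eq:standard} of weight at most $d$. By Proposition \ref{prop:indep}, those of weight $d$ give a $Z$-basis for $U_d/U_{<d}$. By \eqref{eq:Bn} and \eqref{eq:R1}, the element $B_{n\delta}$ is $-q^{-1}\lambda\Phi_n$ plus a $Z$-linear combination of $\Phi_0,\ldots,\Phi_{n-1}$. So if in \eqref{eq:standard} we replace each $\Phi_n$ by $B_{n\delta}$ and arrange the factors in the given order, then the class in $U_d/U_{<d}$ is multiplied by a unit. The first assertion follows, since $\mathbb N^3$ is well-ordered.

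Over a field, $Z$ is the polynomial algebra in those $c_n$ for which $q^{2n}=1$. This gives the second assertion, and the third follows from Proposition \ref{prop:same}.
\end{proof}

\begin{corollary}\label{cor:bar}
The kernel of $\Op\to\Ob$ is generated by $\{\gamma_n\}_{n\ge3}$, and also by $\{[B_\delta,B_{n\delta}]\}_{n\ge2}$. The root vectors give a PBW basis for $\Ob$ in any linear order. Over $\Ob$ the generating function $B(t)$ is commutative, and
\begin{align}\label{eq:BX}
B(t)X(f)=X\biggl(\frac{p(q^{-2}t)}{p(q^2t)}f\biggr)B(t),\qquad\mbox{where}\quad p(t)=\frac{1-tw}{1-tw^{-1}}.
\end{align}
\end{corollary}
\begin{proof}
Let $n\ge3$. By \eqref{eq:D}, \eqref{eq:Bn} and \eqref{eq:R1}, modulo the ideal of $\Op$ generated by $\gamma_1,\ldots,\gamma_{n-1}$ we have
\begin{align}\label{eq:comm}
\Lambda\bigl((e_2-1)e_1^{n-1}\bigr)\equiv\lambda\gamma_n,\qquad[B_\delta,B_{(n-1)\delta}]\equiv q^{-2}\lambda^2\nu\,\gamma_n.
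\end{align}
Also, \eqref{eq:R1} implies \eqref{eq:bar} once $\gamma(t)=t$. This proves the first assertion, and the second follows from Theorem \ref{thm:pbw}. For $\gamma(t)=t$, equations \eqref{eq:Bn} and \eqref{eq:R1} give $\Phi(t)=(1-t^2)B(t)^\vee$. The remaining assertions now follow from \eqref{eq:R2} and \eqref{eq:R3}.
\end{proof}

\section{Alternating families}

\begin{definition}\rm (See \cite[Definition~3.1]{basnc}.)
Elements \eqref{eq:alt} of an algebra form an {\it alternating family} if the following hold for $k,\ell\in\mathbb N$, with $\rho=-\nu^2$:
\begin{align}
&[W_0,W_{k+1}]=[W_{-k},W_1]=(\tilde G_{k+1}-G_{k+1})/[2]_q,\tag{A1}\label{A1}\\
&[W_0,G_{k+1}]_q=[\tilde G_{k+1},W_0]_q=\rho W_{-k-1}-\rho W_{k+1},\tag{A2}\label{A2}\\
&[G_{k+1},W_1]_q=[W_1,\tilde G_{k+1}]_q=\rho W_{k+2}-\rho W_{-k},\tag{A3}\label{A3}\\
&[W_{-k},W_{-\ell}]=0,\qquad[W_{k+1},W_{\ell+1}]=0,\tag{A4}\label{A4}\\
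&[W_{-k},W_{\ell+1}]+[W_{k+1},W_{-\ell}]=0,\tag{A5}\label{A5}\\
&[W_{-k},G_{\ell+1}]+[G_{k+1},W_{-\ell}]=0,\tag{A6}\label{A6}\\
&[W_{-k},\tilde G_{\ell+1}]+[\tilde G_{k+1},W_{-\ell}]=0,\tag{A7}\label{A7}\\
&[W_{k+1},G_{\ell+1}]+[G_{k+1},W_{\ell+1}]=0,\tag{A8}\label{A8}\\
&[W_{k+1},\tilde G_{\ell+1}]+[\tilde G_{k+1},W_{\ell+1}]=0,\tag{A9}\label{A9}\\
&[G_{k+1},G_{\ell+1}]=0,\qquad[\tilde G_{k+1},\tilde G_{\ell+1}]=0,\tag{A10}\label{A10}\\
&[\tilde G_{k+1},G_{\ell+1}]+[G_{k+1},\tilde G_{\ell+1}]=0.\tag{A11}\label{A11}
\end{align}
We say that the family {\it extends} $W_0,W_1$. The algebra with generators \eqref{eq:alt} and these relations is denoted by $\Aq$.
\end{definition}

\begin{lemma}\label{lem:known}{\rm(See \cite{ACE} and \cite[Section~11]{OqACE}.)}
Over a field, if $q$ is not a root of unity then the generators $W_0,W_1$ of $\Oq$ extend to an alternating family in $\Oq$.
\end{lemma}

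\noindent We use this lemma only for the field $\mathbb Q(q)$ of rational functions. Given elements \eqref{eq:alt}, put $G_0=\tilde G_0=-\lambda[2]_q^2$ and
\begin{align*}
W^-(z)=\sum_{n\in\mathbb N}W_{-n}z^n,\quad W^+(z)=\sum_{n\in\mathbb N}W_{n+1}z^n,\quad
G(z)=\sum_{n\in\mathbb N}G_nz^n,\quad\tilde G(z)=\sum_{n\in\mathbb N}\tilde G_nz^n.
\end{align*}
For the rest of this section $z=[2]_qt$. Define
\begin{align*}
a_t(w)=1-t(qw+q^{-1}w^{-1}),\qquad d_t(w)=1-t(q^{-1}w+qw^{-1}),\qquad m_t=a_t/d_t.
\end{align*}
Put $\Pi_t=d_t(x)d_t(y)$ and $v_t=e_1-[2]_qt(1+e_2)$. Expanding, we find
\begin{align}\label{eq:mm}
m_t(x)m_t(y)-1=-\lambda t(1-e_2^{-1})v_t/\Pi_t.
\end{align}

\begin{definition}\rm
Let $W_0,W_1$ be elements of an algebra $\mathcal B$, and form $\{X_k\}_{k\in\mathbb Z}$ as in Section 3. A generating function $g(t)$ over $\mathcal B$ is {\it admissible} if it is normalized, commutative, and
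\begin{align}\label{eq:adm}
g(t)X(f)=X(m_tf)g(t)\qquad(f\in\K[w^{\pm1}]).
\end{align}
\end{definition}

\begin{theorem}\label{thm:alt}
Let $W_0,W_1$ be elements of an algebra $\mathcal B$. If they extend to an alternating family, then they satisfy \eqref{eq:bar}. If they satisfy \eqref{eq:bar}, then the alternating families in $\mathcal B$ that extend them correspond bijectively to the admissible $g(t)$, by means of
\begin{align}\label{eq:fam}
\begin{aligned}
W^-(z)&=X(w^{-1}/d_t)\,g(t),&\qquad\tilde G(z)&=\tilde G_0\,g(t),\\
W^+(z)&=X(1/d_t)\,g(t),&G(z)&=\tilde G(z)-[2]_qz\,[W_0,W^+(z)].
\end{aligned}
\end{align}
\end{theorem}

\noindent For $q$ not a root of unity, the formulas for $W^\pm$ appear in another form in \cite[Section~8]{conj} and \cite[Section~9]{OqACE}.

\begin{proof}
In the first two steps we are given an alternating family, and we put $g(t)=\tilde G(z)^\vee$.
\medskip

\noindent{\it Step 1: $g$ is admissible and \eqref{eq:fam} holds.}
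By \eqref{A10}, $g$ is commutative. Take $k=0$ in the first equalities of \eqref{A2}, \eqref{A3}, and eliminate $G_1$ using \eqref{A1}. This shows that $\tilde G_1-H$ commutes with $W_0,W_1$. So the derivation $\tilde D=(\lambda\nu)^{-1}[\tilde G_1,\,\cdot\,]$ agrees with $D$ on each $X_k$, and $\tilde Dg=0$. By \eqref{A2}, \eqref{A3},
\begin{align}\label{eq:gW}
[g,W_0]_q=\lambda\bigl(W^-(z)-zW^+(z)\bigr),\qquad[W_1,g]_q=\lambda\bigl(W^+(z)-zW^-(z)\bigr).
\end{align}
By \eqref{A7}, \eqref{A9} at $k=0$, we have $[g,W_0]=-\lambda t\tilde DW^-(z)$ and $[g,W_1]=-\lambda t\tilde DW^+(z)$. Applying $t\tilde D$ to \eqref{eq:gW} therefore gives
\begin{align*}
t[g,DW_0]_q=-[g,W_0-zW_1],\qquad t[DW_1,g]_q=-[g,W_1-zW_0].
\end{align*}
These equations say that $gX(d_tf)=X(a_tf)g$ for $f=w^{-1}$ and $f=1$. Applying $\tilde D$ multiplies $f$ by $w-w^{-1}$, so the same holds for all $f$. This gives \eqref{eq:adm}. We have $qm_t-q^{-1}=\lambda(1-zw)/d_t$ and $q-q^{-1}m_t=\lambda(1-zw^{-1})/d_t$. Using these and \eqref{eq:adm}, solve \eqref{eq:gW} for $W^\pm(z)$ to get the left column of \eqref{eq:fam}. The formula for $G(z)$ is from \eqref{A1}.
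\medskip

\noindent{\it Step 2: \eqref{eq:bar} holds.}
We first show that
\begin{align}\label{eq:four}
\Lambda\biggl(\frac{(1-e_2^{-1})f}{\Pi_s\Pi_t}\biggr)=0\qquad\mbox{for}\quad
f\in\{1,\ e_2^{-1},\ x^{-1}+y^{-1},\ 2-x^{-2}-y^{-2}\}.
\end{align}
For $f_1,f_2\in\{1,w^{-1}\}$ put $Y_i(t)=X(f_i/d_t)g(t)$. We have
\begin{align*}
a_s(y)d_t(x)-a_t(y)d_s(x)=(t-s)(qy-q^{-1}x)(1-e_2^{-1}),
\end{align*}
so by \eqref{eq:adm},
\begin{align*}
Y_1(s)Y_2(t)-Y_1(t)Y_2(s)=(t-s)\,\mu\biggl(\frac{(qy-q^{-1}x)(1-e_2^{-1})f_1(x)f_2(y)}{\Pi_s\Pi_t}\biggr)g(s)g(t).
\end{align*}
Thus \eqref{A4}, \eqref{A5} give the first three cases of \eqref{eq:four}. Next put $n_t=x^{-1}d_t(x)-y^{-1}a_t(y)$, so that $[W_0,W^+(z)]=\mu(n_t/\Pi_t)g(t)$. By \eqref{eq:mm},
\begin{align*}
t\bigl[g(s),[W_0,W^+(z)]\bigr]=-\lambda st\,\mu\biggl(\frac{(1-e_2^{-1})v_sn_t}{\Pi_s\Pi_t}\biggr)g(s)g(t).
\end{align*}
By \eqref{A11} the left side is symmetric in $s,t$. This gives the fourth case, because
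\begin{align*}
v_sn_t-v_tn_s=(t-s)(qy-q^{-1}x)(2-x^{-2}-y^{-2}).
\end{align*}

Put $\beta(w)=q^{-1}w+qw^{-1}$, and let $S_0$ be the algebra of symmetric polynomials in $\beta(x),\beta(y)$. The coefficients of $1/(\Pi_s\Pi_t)$ are the products of two complete symmetric polynomials in $\beta(x),\beta(y)$. They span $S_0$ by the Jacobi--Trudi formula. The algebra $\K[x^{\pm1},y^{\pm1}]$ is free over $\K[\beta(x),\beta(y)]=S_0+S_0\beta(x)$, with basis $1,x^{-1},y^{-1},e_2^{-1}$. So the $S_0$-module $S$ is generated by $1$, $e_2^{-1}$, $x^{-1}+y^{-1}$ and
\begin{align*}
\beta(x)x^{-1}+\beta(y)y^{-1}=2q^{-1}+q(x^{-2}+y^{-2}).
\end{align*}
Therefore \eqref{eq:four} implies \eqref{eq:bar}.
\medskip

\noindent{\it Step 3: the converse.}
Assume \eqref{eq:bar}, let $g$ be admissible, and define elements by \eqref{eq:fam}. Write \eqref{A1}--\eqref{A11} in terms of the four generating functions. The relations \eqref{A1}--\eqref{A3} become homogeneous linear equations in these functions, as in \eqref{eq:gW}. In the remaining relations, each term is a scalar multiple of a product of one function evaluated at $[2]_qs$ and one evaluated at $[2]_qt$. Substitute \eqref{eq:fam}, and move $g$ to the right using \eqref{eq:adm}. Each relation takes the form
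\begin{align*}
E(t)g(t)=0\qquad\mbox{or}\qquad E(s,t)g(s)g(t)=0.
\end{align*}
Here the coefficients of $E$ are noncommutative polynomials in the $X_k$ that do not depend on $\mathcal B$ or $g$. They are defined over $\K_0=\mathbb Z[q^{\pm1},\nu^{-1}]$, with $q$ an indeterminate. It suffices to show that they vanish in the $\K_0$-algebra $\Ob$. By Lemma \ref{lem:known} and Step 1, they vanish after extending scalars to $\mathbb Q(q)$. By Corollary \ref{cor:bar} the $\K_0$-module $\Ob$ is free, so they vanish over $\K_0$.
\end{proof}

\begin{lemma}\label{lem:tau}
There is an algebra homomorphism $\tau_t:\Ob\to\Ob[[t]]$ that sends $X(f)\mapsto X(m_tf)$. As a generating function over ${\rm End}_\K(\Ob)$, it is normalized and commutative.
\end{lemma}
\begin{proof}
The assignment sends $\Lambda(f)$ to $\Lambda(m_t(x)m_t(y)f)$, which equals $\Lambda(f)$ by \eqref{eq:bar} and \eqref{eq:mm}. So it respects the defining relations \eqref{eq:bar}, \eqref{eq:pres}. The last assertion is checked on the generators.
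\end{proof}

\begin{corollary}\label{cor:image}
There is an algebra homomorphism $\Oq\to\Aq$ that sends $W_0\mapsto W_0$ and $W_1\mapsto W_1$. It induces an injection $\Ob\to\Aq$.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:alt} the relations \eqref{eq:bar} hold in $\Aq$, and these include the $q$-Dolan/Grady relations. So both maps exist. Embed $\Ob$ in ${\rm End}_\K(\Ob)$ by left multiplication. There $\tau_t$ is admissible, so by Theorem \ref{thm:alt} the embedding factors through $\Aq$.
\end{proof}

\section{The conjecture at a root of unity}

In this section the ground ring is a field $\mathbb F$. We first show that the hypothesis on $q$ in \cite{ACE,OqACE,Zhu} is necessary for each of the following conclusions.

\begin{theorem}\label{thm:fail}
The following are equivalent:
\begin{enumerate}
\item[\rm(i)] $q$ is not a root of unity;
\item[\rm(ii)] the generators $W_0,W_1$ extend to an alternating family in $\Oq$;
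\item[\rm(iii)] the homomorphism $\Oq\to\Aq$ is injective;
\item[\rm(iv)] the elements $\{B_{n\delta}\}_{n=1}^\infty$ of $\Oq$ commute with each other;
\item[\rm(v)] the root vectors \eqref{eq:roots} give a PBW basis for $\Oq$ in some linear order.
\end{enumerate}
\end{theorem}
\begin{proof}
${\rm(i)}\Rightarrow{\rm(ii)}$ This is Lemma \ref{lem:known}.\\
${\rm(ii)}\Rightarrow{\rm(iii)}$ The family gives a left inverse $\Aq\to\Oq$.\\
${\rm(iii)}\Rightarrow{\rm(iv)}$ By Corollaries \ref{cor:bar}, \ref{cor:image}.\\
${\rm(iv)}\Rightarrow{\rm(i)}$ Suppose that $N$ is finite. Then $\gamma_n=0$ for $n<N$, by Proposition \ref{prop:equiv}. By \eqref{eq:comm} and Theorem \ref{thm:pbw}, in $\Op$ we have
\begin{align*}
[B_\delta,B_{(N-1)\delta}]=q^{-2}\lambda^2\nu\,\gamma_N\ne0.
\end{align*}
${\rm(i)}\Leftrightarrow{\rm(v)}$ Use Theorem \ref{thm:pbw}. For finite $N$ it shows that $\gamma_N$ is not in the $\mathbb F$-span of the weakly increasing products of root vectors in $\Op$.
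\end{proof}

\noindent By Theorem \ref{thm:alt}, any quotient of $\Oq$ in which $W_0,W_1$ extend to an alternating family is a quotient of $\Ob$. So $\Ob$ is the natural setting for the conjecture of \cite{conj}. In our notation the conjecture prescribes
\begin{align}\label{eq:gb}
\tilde G\biggl(\frac{q+q^{-1}}{t+t^{-1}}\biggr)=\tilde G_0\,b(t),\qquad\mbox{that is,}\qquad g\biggl(\frac1{t+t^{-1}}\biggr)=b(t),
\end{align}
where $b(t)$ is the {\it $q$-square root} of the inverse of $B(t)^\vee$. This means that $b(t)$ is normalized and
\begin{align}\label{eq:sqrt}
B(t)^\vee\,b(qt)\,b(q^{-1}t)=1.
\end{align}
The recursion that solves \eqref{eq:sqrt} divides by $q^n+q^{-n}$ for $n\ge1$. These scalars are all nonzero exactly when $N=\infty$, or $N$ is odd and ${\rm Char}(\mathbb F)\ne2$.

\begin{proposition}\label{prop:exist}
Define $b(t)$ over $\Ob$ in one of the following ways:
\begin{enumerate}
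\item[\rm(i)] by \eqref{eq:sqrt}, provided that $q^n+q^{-n}\ne0$ for all $n\ge1$;
\item[\rm(ii)] by $b(t)=\prod_{j=1}^{(N-1)/2}B(q^{4j-1}t)^\vee$, provided that $N$ is odd.
\end{enumerate}
Then \eqref{eq:gb} and \eqref{eq:fam} define an alternating family in $\Ob$ that extends $W_0,W_1$.
\end{proposition}
\begin{proof}
The substitution $t\mapsto1/(t+t^{-1})=t/(1+t^2)$ is invertible, so \eqref{eq:gb} defines a normalized $g$. Its coefficients are polynomials in the $B_{n\delta}$, so $g$ is commutative. With $p(t)$ as in \eqref{eq:BX}, we have $m_{1/(t+t^{-1})}=p(qt)/p(q^{-1}t)$. By Theorem \ref{thm:alt} it remains to show that
\begin{align}\label{eq:bX}
b(t)X(f)b(t)^{-1}=X\biggl(\frac{p(qt)}{p(q^{-1}t)}f\biggr).
\end{align}
(i) Consider the following equation for a normalized generating function $\theta(t)$ over ${\rm End}_{\mathbb F}(\Ob)$:
\begin{align*}
\theta(qt)\theta(q^{-1}t)=\bigl(a\mapsto B(t)^{-1}aB(t)\bigr).
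\end{align*}
It has at most one solution, because the coefficient of $t^n$ determines $(q^n+q^{-n})\theta_n$ from the earlier coefficients. By \eqref{eq:sqrt}, conjugation by $b(t)$ is a solution. The series $\tau_{1/(t+t^{-1})}$ is also a solution, since in that case both sides are algebra homomorphisms, and they agree on the $X_k$ by \eqref{eq:BX}. So the two solutions coincide, and this is \eqref{eq:bX}.\\
(ii) By \eqref{eq:BX}, conjugation by $b(t)$ multiplies $f$ by
\begin{align*}
\prod_{j=1}^{(N-1)/2}\frac{p(q^{4j-3}t)}{p(q^{4j+1}t)}=\frac{p(qt)}{p(q^{2N-1}t)}=\frac{p(qt)}{p(q^{-1}t)}.
\end{align*}
This is \eqref{eq:bX}.
\end{proof}

\noindent For even $N$, no other formula can take the place of these.

\begin{proposition}\label{prop:even}
Assume that $N$ is finite and that there is an admissible $g(t)$ over $\Ob$. Then $N$ is odd.
\end{proposition}
\begin{proof}
Let $\omega$ be an indeterminate, and put $\theta_\pm=q^{\pm1}\omega+q^{\mp1}\omega^{-1}$. Consider the assignment
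\begin{align}\label{eq:rep}
X(f)\mapsto\begin{pmatrix}\theta_-f(-1)&f(\omega^2)\\0&\theta_+f(-1)\end{pmatrix}.
\end{align}
For $f\in S$, the upper right entry in the image of $\Lambda(f)$ is
\begin{align*}
f(-1,\omega^2)\bigl(\theta_-(q\omega^2+q^{-1})-\theta_+(q+q^{-1}\omega^2)\bigr)=0,
\end{align*}
and the diagonal entries are $-\lambda f(-1,-1)\theta_\mp^2$. So \eqref{eq:bar} holds. Since $\theta_+^2-\theta_-^2=\nu(\omega^2-\omega^{-2})$, the relations \eqref{eq:pres} hold as well. Thus \eqref{eq:rep} is a representation of $\Ob$ by upper triangular matrices. Its diagonal shows that $X(f)\mapsto(\omega+\omega^{-1})f(-1)$ defines a homomorphism $\Ob\to\mathbb F[\omega^{\pm1}]$. Let $\chi(\omega)$ be the image of $g(t)$ under this homomorphism; it is an invertible power series in $t$.

Under \eqref{eq:rep} the diagonal entries of $g(t)$ are $\chi(q^{-1}\omega)$, $\chi(q\omega)$. So \eqref{eq:adm} with $f=1+w$ gives
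\begin{align*}
\chi(q^{-1}\omega)=m_t(\omega^2)\chi(q\omega).
\end{align*}
Replace $\omega$ by $q^{2j}\omega$ and multiply over $0\le j<N$. The factors $\chi$ cancel, leaving
\begin{align*}
\prod_{j=0}^{N-1}\bigl(1-t(q^{4j+1}\omega^2+q^{-4j-1}\omega^{-2})\bigr)
=\prod_{j=0}^{N-1}\bigl(1-t(q^{4j-1}\omega^2+q^{1-4j}\omega^{-2})\bigr).
\end{align*}
By unique factorization in $\mathbb F(\omega)[t]$, we have $q=q^{4j-1}$ for some $j$. So $N$ divides $2j-1$.
\end{proof}

\begin{theorem}\label{thm:main}
The following are equivalent:
\begin{enumerate}
\item[\rm(i)] $N$ is odd or infinite;
\item[\rm(ii)] the generators $W_0,W_1$ extend to an alternating family in $\Ob$;
\item[\rm(iii)] there is an algebra isomorphism $\Aq\to\Ob\otimes\mathbb F[z_1,z_2,\ldots]$ that sends $W_0\mapsto W_0\otimes1$ and $W_1\mapsto W_1\otimes1$.
\end{enumerate}
\end{theorem}
\begin{proof}
${\rm(i)}\Leftrightarrow{\rm(ii)}$ By Theorem \ref{thm:alt} and Propositions \ref{prop:exist}, \ref{prop:even}.\\
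${\rm(ii)}\Rightarrow{\rm(iii)}$ Let $g^0$ be admissible over $\Ob$, and let $\mathcal B$ be any algebra. By Theorem \ref{thm:alt}, a homomorphism $\Aq\to\mathcal B$ amounts to a homomorphism $\pi:\Ob\to\mathcal B$ together with an admissible $g$ over $\mathcal B$. Write a normalized $g$ as $\xi\,\pi(g^0)$. Then \eqref{eq:adm} holds if and only if the coefficients of $\xi$ commute with $\pi(\Ob)$. In that case $g$ is commutative if and only if $\xi$ is. Such a pair $(\pi,\xi)$ amounts to a homomorphism $\Ob\otimes\mathbb F[z_1,z_2,\ldots]\to\mathcal B$. These correspondences are natural in $\mathcal B$, and (iii) follows.\\
${\rm(iii)}\Rightarrow{\rm(ii)}$ Send each $z_n$ to $0$.
\end{proof}

\section{Comments}

Our results describe what happens when $\Oq$ is specialized. Over $\K_0=\mathbb Z[q^{\pm1},\nu^{-1}]$, the algebra $\Ob$ is free by Corollary \ref{cor:bar}, and it becomes $\Oq$ over $\mathbb Q(q)$. So it is the $\K_0$-subalgebra of the generic $q$-Onsager algebra generated by $W_0,W_1$. The $\K_0$-algebra presented by the $q$-Dolan/Grady relations is strictly larger. In it $[B_\delta,B_{(n-1)\delta}]$ is a nonzero torsion element for every $n\ge3$, as we see by specializing $q^2$ to a primitive $n$th root of unity.
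\medskip

\noindent There is a classical analogy. The central extensions of a loop algebra are governed by the K\"ahler differentials modulo the exact ones \cite{Kassel}, and the class of $t^{n-1}dt$ is annihilated by $n$. The relation $(q^{2n}-1)\gamma_n=0$ has the same shape, with $[n]_q$ in place of $n$.
\medskip

\noindent The proof of Proposition \ref{prop:same} divides by $[3]_q$ and by $q^2+q^{-2}$. We leave open the description of the kernel of $\Oq\to\Op$ for $N=3,4$.

\begin{thebibliography}{99}

\bibitem{bas1} P.~Baseilhac. An integrable structure related with tridiagonal algebras. {\em Nuclear Phys. B} 705 (2005) 605--619.

\bibitem{basBel} P.~Baseilhac and S.~Belliard. An attractive basis for the $q$-Onsager algebra. {\tt arXiv:1704.02950}.

\bibitem{BG} P.~Baseilhac and A.~M.~Gainutdinov. FRT presentation of the $q$-Onsager comodule algebra and refined $q$-characters. {\tt arXiv:2611.12874}.

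\bibitem{BGV} P.~Baseilhac, A.~M.~Gainutdinov, T.~T.~Vu. Cyclic tridiagonal pairs, higher order Onsager algebras and orthogonal polynomials. {\tt arXiv:1607.00606}.

\bibitem{BK05} P.~Baseilhac and K.~Koizumi. A new (in)finite dimensional algebra for quantum integrable models. {\em Nuclear Phys. B} 720 (2005) 325--347.

\bibitem{BK} P.~Baseilhac and S.~Kolb. Braid group action and root vectors for the $q$-Onsager algebra. {\em Transform. Groups} 25 (2020) 363--389; {\tt arXiv:1706.08747}.

\bibitem{basnc} P.~Baseilhac and K.~Shigechi. A new current algebra and the reflection equation. {\em Lett. Math. Phys.} 92 (2010) 47--65.

\bibitem{Berg} G.~Bergman. The diamond lemma for ring theory. {\em Adv. Math.} 29 (1978) 178--218.

\bibitem{damiani} I.~Damiani. A basis of type Poincar\'e--Birkhoff--Witt for the quantum algebra of $\widehat{\mathfrak{sl}}_2$. {\em J. Algebra} 161 (1993) 291--310.

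\bibitem{Enr} B.~Enriquez. On correlation functions of Drinfeld currents and shuffle algebras. {\em Transform. Groups} 5 (2000) 111--120.

\bibitem{Kassel} C.~Kassel. K\"ahler differentials and coverings of complex simple Lie algebras extended over a commutative algebra. {\em J. Pure Appl. Algebra} 34 (1984) 265--275.

\bibitem{LuWang} M.~Lu and W.~Wang. A Drinfeld type presentation of affine $\imath$quantum groups I: split ADE type. {\em Adv. Math.} 393 (2021) 108111; {\tt arXiv:2009.04542}.

\bibitem{SZ} J.~Song and W.~Zhang. Representations of quantum symmetric pairs at roots of unity. {\tt arXiv:2601.19670}.

\bibitem{qSerre} P.~Terwilliger. Two relations that generalize the $q$-Serre relations and the Dolan--Grady relations. In {\em Physics and Combinatorics 1999}, World Scientific, 2001, 377--398.

\bibitem{conj} P.~Terwilliger. A conjecture concerning the $q$-Onsager algebra. {\em Nuclear Phys. B} 966 (2021) 115391; {\tt arXiv:2101.09860}.

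\bibitem{ACE} P.~Terwilliger. The alternating central extension of the $q$-Onsager algebra. {\em Comm. Math. Phys.} 387 (2021) 1771--1819; {\tt arXiv:2103.03028}.

\bibitem{OqACE} P.~Terwilliger. The $q$-Onsager algebra and its alternating central extension. {\em Nuclear Phys. B} 975 (2022) 115662; {\tt arXiv:2106.14041}.

\bibitem{Zhu} H.~Zhu. PBW bases and centralisers for the $q$-Onsager algebra. {\tt arXiv:2607.10097}.

\end{thebibliography}
\end{document}
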